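# The approach to thermal equilibrium beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large spontaneous fluctuations of an expectation value in an isolated quantum system, with probability defined as a fraction of time. Srednicki argued that small fluctuations are gaussian and regress linearly, and left the nonlinear regime open. We prove that a large fluctuation is described by a density matrix of resolvent form. Its determinant gives the probability of the fluctuation, and its time evolution gives the growth and decay of every observable. The hamiltonian is fixed, and its eigenstates enter the hypotheses only through the size of certain matrix elements. For a definite initial state the result covers an explicit part of the nonlinear regime. For a typical state it holds up to a sharp threshold, which for a spin one-half includes every polarization short of complete. For translation invariant chains at infinite temperature we prove the matrix element hypothesis needed in a smaller range. At second order, spontaneous and forced deviations relax differently, by a universal factor of two.

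## I. Introduction

An isolated quantum system that has reached thermal equilibrium does not stay there forever. At rare moments the expectation value $A_t$ of an observable moves far from its equilibrium value. Three questions arise:

1) How often does a fluctuation of a given size occur?

2) Does its size determine its earlier and later history, and if so by what law?

3) Is this the law obeyed by a deviation produced with an applied force, as Onsager postulated [1]?

Srednicki [2] answered these questions heuristically for small fluctuations in chaotic systems. He found a gaussian distribution and linear regression. He expected an effectively deterministic law for larger fluctuations too, but left its form open.

Here we find that law and prove it. When $A_0$ reaches the value $x$, the system behaves as if its density matrix were $\rho=[D-\lambda(A-x)]^{-1}$, where $D$ commutes with the hamiltonian. The precise statement is eqs. (5.11) and (5.12). It involves no average over hamiltonians or observables.

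Section II gives the hypotheses and verifies them in two classes of systems. Section III reviews earlier work. Section IV proves two estimates on determinants, from which Section V derives the main result. Section VI compares it with linear response and shows that its range is sharp. Section VII collects the conclusions and the limitations.

## II. Quantum Chaos

Let the state be

$$|\psi_t\rangle=\sum_{\alpha=1}^n c_\alpha e^{-iE_\alpha t}|\alpha\rangle . \tag{2.1}$$

Operators are treated as $n\times n$ matrices in this basis. We write $B_t=\langle\psi_t|B|\psi_t\rangle$, $B(t)=e^{iHt}Be^{-iHt}$ and ${\rm tr}={\rm Tr}/n$. For matrices, $\|\cdot\|$ is the operator norm.

Our first hypothesis is the nonresonance condition of [2]: integers $k_\alpha$ with $\sum k_\alpha=\sum k_\alpha E_\alpha=0$ must all vanish. The probability $P$ of an event is the limiting fraction of choices of the origin of time for which it occurs. By Weyl's equidistribution theorem, $P$ is obtained by making the phases $\theta_\alpha$ of the $c_\alpha$ independent and uniform, with the $|c_\alpha|$ fixed.

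We write $|c_\alpha|^2\propto p_\alpha u_\alpha$, where $p_\alpha>0$ and $\sum p_\alpha=1$, and we put $\omega={\rm diag}(p_\alpha)$. We consider three kinds of state.

- A *definite* state has all $u_\alpha=1$. Every state can be written this way.
- A *random* state has independent, identically distributed $u_\alpha$ with mean one and a finite exponential moment.
- A *gaussian* state is a random state with density $e^{-u}$. For $\omega=1/n$ it is a Haar distributed vector.

The $u_\alpha$ are drawn once, and $P$ never includes an average over them.

Consider a fluctuation of $A$ up to the value $x$. (For a downward fluctuation, replace $A$ by $-A$.) We associate with it a positive matrix

$$\rho=[D-\lambda(A-x)]^{-1},\qquad {\rm Tr}\,\rho=1,\qquad {\rm Tr}\,\rho A=x, \tag{2.2}$$

where $D$ is real and diagonal and $\lambda>0$. We define

$$K=\omega^{-1/2}\rho\,\omega^{-1/2}-1,\qquad I={\rm Tr}\,[K-\log(1+K)] . \tag{2.3}$$

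Since the populations are conserved, $D$ should be chosen to make the diagonal of $K$ small. Two choices are useful.

The first makes the diagonal vanish. Let $\tilde A$ be the off-diagonal part of $\omega^{1/2}A\,\omega^{1/2}$, and set $1+K=(1-J)^{-1}$ with $J=\lambda\tilde A-\Sigma$ and $\Sigma$ diagonal. We need $\Sigma={\rm diag}[J^2(1-J)^{-1}]$. If $\lambda\|\tilde A\|\le1/10$, the right side is a contraction of the ball $\|\Sigma\|\le1/50$. There is therefore a solution, continuous in $\lambda$, with $\|J\|\le0.12$ and $\|K\|\le 3/22<1/7$. With $\overline A={\rm Tr}\,\omega A$ we have

$$x-\overline A=\lambda^{-1}{\rm Tr}\,KJ\ge\lambda\,{\rm Tr}\tilde A^2/1.12 .$$

This choice thus reaches every $x$ with

$$0<x-\overline A\le\frac{{\rm Tr}\tilde A^2}{12\,\|\tilde A\|}. \tag{2.4}$$

In the estimates of [2], ${\rm Tr}\tilde A^2/\|\tilde A\|$ is the scale at which the gaussian approximation breaks down.

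The second choice is for $\omega=1/n$:

$$\rho=\frac1n\,[1-y(A-x)]^{-1}. \tag{2.5}$$

Let $x$ lie strictly between ${\rm tr}A$ and the largest eigenvalue of $A$. As $y$ increases from zero, ${\rm Tr}\,\rho$ is convex, starts at one with negative slope, and diverges. It returns to one at a single point, and there ${\rm Tr}\,\rho A=x$.

Our second hypothesis is that the elements of $K$ are small, as measured by one of

$$\eta(K)=\sum_\alpha|K_{\alpha\alpha}|^2+\sum_{\alpha\beta}|K_{\alpha\beta}|^4, \tag{2.6}$$

$$\bar\eta_\kappa(K)=\sum_\alpha|K_{\alpha\alpha}|^2+\sup_{m\ge1}\ \sup_{Z_j}\ \kappa^{-4m}\sum_{\alpha\ne\beta}\big|(KZ_1K\cdots Z_{m-1}K)_{\alpha\beta}\big|^4 . \tag{2.7}$$

The $Z_j$ are diagonal with $\|Z_j\|\le1$. By convexity and nonresonance, one may equally take the supremum over the products $K(t_1)\cdots K(t_m)$.

We assume that $\|K\|\le\kappa$, and that one of the following holds for some $\gamma$ with $1/n\le\gamma\le1/e$.

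| Case | State | Range | Matrix elements |
|---|---|---|---|
| (a) | definite | $\kappa<1/7$ | $\eta(K)\le n\gamma$ |
| (b) | gaussian | $\kappa<\sqrt2-1$ | $\eta(K)\le n\gamma$ |
| (c) | gaussian | $\kappa<1$ | $\bar\eta_\kappa(K)\le n\gamma$ |
| (d) | random | $\kappa<\kappa_0$ | $\eta(K)\le n\gamma$ |

Here $\kappa_0>0$ depends only on the distribution of $u_\alpha$. We also assume $np_\alpha\le b$ and $|p_\alpha D_\alpha|\le b$ for some constant $b$. These two bounds are not needed in case (a) if $K$ has zero diagonal. Our small parameter is

$$\epsilon=\sqrt{\gamma\log(1/\gamma)} . \tag{2.8}$$

The eigenstate thermalization ansatz of [2] is meant to be stable under multiplication. It therefore suggests $K_{\alpha\beta}\sim e^{-S/2}$, where $S$ is the entropy, and so $\epsilon\sim e^{-S/2}$. We need only $\epsilon\to0$. In particular, we allow the correlations among matrix elements found by Foini and Kurchan [3]. In two settings the hypothesis can be proved.

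First, take a translation invariant periodic chain of $N$ sites, with $\omega=1/n$ on the whole Hilbert space. Let $A$ act on a fixed number of adjacent sites. By eq. (2.5), $K$ is traceless and acts on the same sites. Let $K^{(j)}$ be its translates, and put $K_q=N^{-1}\sum_je^{iqj}K^{(j)}$. Between momentum eigenstates, each element of $K$ equals the corresponding element of one $K_q$, with $q=0$ on the diagonal. Hence

$$\eta(K)\le{\rm Tr}K_0^2+\sum_q{\rm Tr}(K_qK_q^\dagger)^2=O(n/N). \tag{2.9}$$

The last step holds because a product of translates is traceless unless each factor overlaps another. This leaves $O(N)$ pairs and $O(N^2)$ quadruples. The bound on the diagonal is the usual argument for weak eigenstate thermalization [4].

Second, let $K=UK'U^\dagger$ with $K'$ fixed and $\|K'\|/\kappa$ bounded away from one. Let $U$ be block diagonal, with independent Haar unitary blocks of size at least $M$. This models random mixing of nearby levels. A function of $U$ with Lipschitz constant $\ell$ in the Hilbert–Schmidt norm deviates from its mean by $s$ with probability at most $2e^{-cMs^2/\ell^2}$ [5].

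The product in eq. (2.7) has $\ell=2m\|K\|^m$. Its off-diagonal elements have mean zero, because $U$ may be multiplied by diagonal phases. Their $\ell^4$ norm therefore has mean $O(\ell\sqrt{n/M})$. By multilinearity, its supremum over the $Z_j$ is at most twice its maximum on a $1/(2m)$-net, which has $(Cm)^{2nm}$ points. A union bound over the net and over $m$ shows that the second term of eq. (2.7) is $O(n^2/M^2)$ with probability at least $1-e^{-n}$. This is $o(n)$ if $M\gg\sqrt n$. For a single block and traceless $K'$, the first term has mean $O(1)$.

## III. Thermal Equilibrium

The infinite time average of $A_t$ in a definite state is $\overline A$, and its variance is ${\rm Tr}\tilde A^2$. Setting $\overline A=0$, the main result of [2] has the form

$$P(A_t|A_0)\propto\exp\{-O(e^S)\,[A_t-C(t)A_0]^2/a^2\},\qquad C(t)=\frac{{\rm Tr}\,\tilde A(t)\tilde A}{{\rm Tr}\tilde A^2}, \tag{3.1}$$

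where $a$ is the size of a thermal fluctuation. It was obtained by keeping the leading terms of each moment. Riddell, Pagliaroli and Alhambra [6] later proved

$$P(|A_0-\overline A|\ge\delta)\le2e\,\exp\!\Big(-\frac{\delta}{e\|A\|\sqrt{{\rm Tr}\,\omega^2}}\Big). \tag{3.2}$$

This exponent is of order $\sqrt n$, whereas $I$ is of order $n$. Moreover, conditioning on a rare event requires a lower bound on its probability.

As a function of the phases, $A_0$ is the energy of a classical XY model [7,8]. Cao and Kurchan [9] recently used this to compute large deviations of the return probability and the spectral form factor. For a local observable the model is a spin glass, which they studied numerically and did not solve.

If the state ranges over the whole unit sphere, eq. (2.5) is known from the work of Fine, of Müller, Gross and Eisert, and of Reimann [10]. Reimann and Gemmer [11] found the corresponding rate function. That calculation gives the average of $P$ over Haar states, and hence an upper bound for most of them. It does not show that an individual orbit ever reaches $x$, and Section VI gives an example where it does not.

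In spin glass theory, the replacement of spins by gaussian variables with matched variances is an approximation due to Parisi and Potters and to Opper and Winther [12]. For random, orthogonally invariant Ising couplings, the free energy has been established at high temperature [13], and a recent preprint treats all temperatures [14]. Closest to our case (a) is the work of Fan, Misiakiewicz, Wang and Wen [15]. They obtain the limiting free energy, in a rapidly mixing regime, for a universality class of those ensembles that includes deterministic matrices.

The bounds below hold at finite $n$, and they allow unequal weights and arbitrary band structure. Cases (a), (b) and (d) constrain the elements of only one matrix. Case (c) covers deterministic XY spin glasses at arbitrarily low fixed temperature, as in the spin example of Section VI.

## IV. Random Phases

We will reduce the problem to averages of inverse determinants, which we now estimate. In this section $K$ is any complex matrix with $\|K\|\le\kappa<1$, and constants $C$ are independent of $n$ and $K$. Let $Z={\rm diag}(\zeta_k)$ with $|\zeta_k|\le1$, and set

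$$R=K(1+ZK)^{-1},\qquad d_k=R_{kk},\qquad \|R\|\le r\equiv\frac\kappa{1-\kappa}. \tag{4.1}$$

If $\zeta_k$ changes by $\Delta$ within the disc, then

$$\det(1+ZK)\to(1+\Delta d_k)\det(1+ZK),\qquad R_{ij}\to R_{ij}-\frac{\Delta}{1+\Delta d_k}R_{ik}R_{kj}. \tag{4.2}$$

Undoing the change shows that $|1+\Delta d_k|^{-1}\le1+2r$.

For the first estimate, let the $\zeta_k=e^{i\theta_k}$ be independent with mean zero. Let their density $v$ obey $\max v/\min v\le\ell$, and let $q>0$ satisfy $q\ell r^2<1$.

We begin with mean values. Keep each $\zeta_k$ independently with probability $s$, and otherwise set it to zero. For any function $F$, the derivative $d\,\mathbb EF/ds$ is a sum over $k$ of the mean difference between two moves. One replaces the $k$th entry by a fresh sample, and the other replaces it by zero.

Both moves have the same mean $\Delta$, and $\Delta/(1+\Delta d_k)=\Delta+O(|d_k|)$. The terms linear in $\Delta$ therefore cancel. Writing $e_{ijk}=|R_{ik}R_{kj}|$, we get

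$$\frac{d}{ds}\mathbb E\,\eta(R)\le C\,\mathbb E\Big[\sum_{jk}\big(|d_jd_k|e_{jjk}+e_{jjk}^2\big)+\sum_{ijk}\big(|d_k||R_{ij}|^3e_{ijk}+|R_{ij}|^2e_{ijk}^2+e_{ijk}^4\big)\Big]. \tag{4.3}$$

Every row and column of $R$ has length at most $r$. This bounds the second and fifth sums by $C\eta(R)$. It bounds the other three in the same way once we use

$$\begin{aligned}
2|d_jd_k|e_{jjk}&\le|d_j|^2|R_{jk}|^2+|d_k|^2|R_{kj}|^2,\\
2|d_k||R_{ij}|^3e_{ijk}&\le|R_{ij}|^4|R_{kj}|^2+|d_k|^2|R_{ik}|^2|R_{ij}|^2,\\
2|R_{ij}|^2e_{ijk}^2&\le|R_{kj}|^2\big(|R_{ij}|^4+|R_{ik}|^4\big).
\end{aligned}$$

At $s=0$ we have $R=K$, so Gronwall's inequality gives $\mathbb E\,\eta(R)\le C\eta(K)$ for all $s\le1$. For $f=-q\log|\det(1+ZK)|$, the same cancellation gives $|d\,\mathbb Ef/ds|\le C\,\mathbb E|d|^2$, where $|d|^2=\sum|d_k|^2$. At $s=1$ we conclude that

$$\mathbb E|d|^2+|\mathbb Ef|\le C\eta(K). \tag{4.4}$$

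We pass to $\mathbb Ee^f$ by a second-order concentration argument, in the spirit of [16]. Since $\partial_{\theta_k}\log\det(1+ZK)=i\zeta_kd_k$, we have $|\nabla f|\le q|d|$. Since $\delta R=-R\,\delta Z\,R$, the vector $d$ has Lipschitz constant $r^2$. Two points at distance $\sigma$ on the torus therefore obey

$$f(\theta')\le f(\theta)+q|d(\theta)|\sigma+\tfrac12qr^2\sigma^2 . \tag{4.5}$$

We use the following standard facts [17]. The uniform measure on the circle obeys ${\rm Ent}(g^2)\le2\,\mathbb E|g'|^2$. The density $v$ multiplies the constant by at most $\ell$, and products preserve it. It follows that $W^2\le2\ell\mathcal H$ for every measure $\nu$, where $W$ is its quadratic Wasserstein distance from the product measure and $\mathcal H$ is the relative entropy.

Take $\nu$ with density proportional to $e^f$, and average eq. (4.5) over an optimal coupling. This gives

$$\log\mathbb Ee^f=\mathbb E_\nu f-\mathcal H\le\mathbb Ef+q(\mathbb E|d|^2)^{1/2}W-\tfrac12(\ell^{-1}-qr^2)W^2 .$$

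Maximizing over $W$ and using eq. (4.4), we obtain the first estimate:

$$\mathbb E\,|\det(1+ZK)|^{-q}\le e^{C\eta(K)}\qquad\text{if }q\ell r^2<1 . \tag{4.6}$$

The second estimate is for uniform phases and $q=2$, with any $\kappa<1$. It uses the following inequality, valid for $Y={\rm diag}(y_k)$ with $\|Y\|\le1$:

$${\rm Re\,Tr}\,(1+YK)^{-1}\le\sum_k\frac{1-{\rm Re}\,(y_kK_{kk})}{1-\kappa^2|y_k|^2}. \tag{4.7}$$

To prove it, write $Y=|Y|V$ with $V$ diagonal and unitary. Let ${\rm Re}$ denote the hermitian part, and define

$$G=\kappa|Y|,\qquad \Pi_\pm=\tfrac12[1\pm{\rm Re}(VK)/\kappa],\qquad X_\pm=G^{1/2}\Pi_\pm G^{1/2},\qquad X=X_+-X_- .$$

Note that $0\le\Pi_\pm\le1$. Any matrix $M$ with ${\rm Re}\,M>0$ obeys ${\rm Re}(M^{-1})\le({\rm Re}\,M)^{-1}$. Taking $M=1+|Y|^{1/2}VK|Y|^{1/2}$ bounds the left side of eq. (4.7) by ${\rm Tr}(1+X)^{-1}$.

Now $(1+s)^{-1}=1-s+\varphi(s)$, where $\varphi(s)=s^2/(1+s)$ is convex with minimum $\varphi(0)=0$. Since $-X_-\le X\le X_+$, monotonicity of eigenvalues gives

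$${\rm Tr}\,\varphi(X)\le{\rm Tr}\,\varphi(X_+)+{\rm Tr}\,\varphi(-X_-).$$

The matrix $X_\pm$ has the spectrum of $\Pi_\pm^{1/2}G\,\Pi_\pm^{1/2}$. Jensen's inequality in the eigenbasis of the latter gives ${\rm Tr}\,\varphi(\pm X_\pm)\le{\rm Tr}\,\Pi_\pm\varphi(\pm G)$. Hence ${\rm Tr}(1+X)^{-1}\le\sum_\pm{\rm Tr}\,\Pi_\pm(1\pm G)^{-1}$, which is eq. (4.7).

Let $\nu$ now have density proportional to $|\det(1+ZK)|^{-2}$. We will compare each $\zeta_k$ with its conditional mean, as Chatterjee did in deriving mean field equations [18].

Let $g_k$ be the value of $d_k$ at $\zeta_k=0$. By eq. (4.2), the determinant depends on $\zeta_k$ through the factor $1+\zeta_kg_k$, and $d_k=g_k/(1+\zeta_kg_k)$. The determinant cannot vanish for $|\zeta_k|<1/\kappa$, so $|g_k|\le\kappa$. Given the other phases, $\zeta_k$ is therefore distributed by the Poisson kernel centered at $y_k=-g_k^*$. The conditional mean of a holomorphic function of $\zeta_k$ is its value at $y_k$. With $Y={\rm diag}(y_k)$, this gives

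$$-\mathbb E_\nu{\rm Tr}\,ZR=-\mathbb E_\nu{\rm Tr}\,YR=\mathbb E_\nu\sum_k\frac{|y_k|^2}{1-|y_k|^2}\equiv\mathcal N . \tag{4.8}$$

Let $R^0=K(1+YK)^{-1}$. The identity $R^0-R=R^0(Z-Y)R$ yields

$${\rm Tr}\,Y(R^0-R)=\sum_k\xi_kh_k,\qquad \xi_k=\frac{\zeta_k-y_k}{1+\zeta_kg_k},\qquad h_k=(1+\zeta_kg_k)(RYR^0)_{kk}.$$

Here $|\xi_k|=1$, and $\xi_k$ has conditional mean zero. The Poisson kernel is bounded below, so $|\mathbb E_\nu\xi_kh_k|\le C\,\mathbb E_\nu|\partial_{\theta_k}h_k|$.

By eq. (4.2), $(1+\zeta_kg_k)R_{kj}$ does not depend on $\theta_k$. Neither does $y_k$. Thus

$$\partial_{\theta_k}h_k=(1+\zeta_kg_k)\sum_{l\ne k}[R(1+YK)^{-1}]_{kl}\,(\partial_{\theta_k}y_l)\,R^0_{lk}.$$

Differentiating $d_l=g_l/(1+\zeta_lg_l)$ gives $|\partial_{\theta_k}y_l|\le4|R_{lk}R_{kl}|$. Each term is then bounded by a product of four off-diagonal elements of $R$, $R^0$ and $R(1+YK)^{-1}$.

The Neumann series of each of these matrices contains at most $m$ products of length $m$ of the kind in eq. (2.7). Their off-diagonal $\ell^4$ norms are therefore at most $\bar\eta_\kappa^{1/4}\sum_m m\kappa^m$. Hölder's inequality now gives

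$$|\mathbb E_\nu{\rm Tr}\,Y(R^0-R)|\le C\bar\eta_\kappa(K). \tag{4.9}$$

Since ${\rm Tr}\,YR^0=n-{\rm Tr}(1+YK)^{-1}$, eqs. (4.7)–(4.9) imply

$$\mathcal N\le\mathbb E_\nu\sum_k\frac{\kappa^2|y_k|^2+|y_kK_{kk}|}{1-\kappa^2|y_k|^2}+C\bar\eta_\kappa\le\kappa^2\mathcal N+C\sqrt{\mathcal N\bar\eta_\kappa}+C\bar\eta_\kappa .$$

As $\kappa<1$, we conclude that $\mathcal N\le C\bar\eta_\kappa(K)$.

Finally, replace $K$ by $sK$ with $0<s\le1$. By eq. (4.8), the derivative of $\log\mathbb E|\det(1+sZK)|^{-2}$ is $2\mathcal N(sK)/s$. Also $\bar\eta_\kappa(sK)\le s^2\bar\eta_\kappa(K)$. Integrating over $s$ gives the second estimate:

$$\mathbb E\,|\det(1+ZK)|^{-2}\le e^{C\bar\eta_\kappa(K)}\qquad\text{for uniform phases and }\kappa<1 . \tag{4.10}$$

## V. Approaching Equilibrium

We return to the hypotheses of Section II. Positive constants $c,C$ now depend only on $\kappa$, $b$ and the distribution of $u_\alpha$. For random states, "typically" means outside a set of $u$ of probability at most $Ce^{-cn\gamma}$. For definite states it means always. We fix $\varrho\in(1,2]$ such that $\kappa'=\varrho^3\kappa$ still lies in the range listed in the table.

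Put $w_\alpha=\sqrt{u_\alpha}\,e^{i\theta_\alpha}$ and $\phi=\omega^{1/2}w$, so that $\psi_0=\phi/|\phi|$. Define

$$\Lambda_K=\frac{\exp[w^\dagger K(1+K)^{-1}w]}{\det(1+K)},\qquad \Phi(K)=\mathbb E_\theta\,\Lambda_K . \tag{5.1}$$

Thus $\Lambda_K$ is the ratio of the complex gaussian densities with covariances $1+K$ and $1$. Eq. (2.2) implies ${\rm Tr}\,D\rho=n$, and a direct substitution gives

$$\log\Lambda_K=I'+\lambda|\phi|^2(A_0-x),\qquad I'=I+\sum_\alpha(u_\alpha-1-K_{\alpha\alpha})(1-p_\alpha D_\alpha). \tag{5.2}$$

The event $A_0\ge x$ is therefore the event $\log\Lambda_K\ge I'$. By the Bernstein and Cauchy–Schwarz inequalities, typically $|I'-I|\le C_0n\epsilon$ and $\frac12\le|\phi|^2\le2$.

We first bound $\Phi$ from above. Expand $\Phi(zK)=\sum_kz^k\Phi_k(K)$, which converges for $|z|\|K\|<1$. Each $\Phi_k$ is a real polynomial in $u$. The Laguerre polynomials are orthonormal for $e^{-u}du$ and obey $\sum_m\zeta^mL_m(u)=(1-\zeta)^{-1}e^{-u\zeta/(1-\zeta)}$. For small real $z$ and small $\zeta_\alpha$, a gaussian integral gives

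$$\int\Phi(zK)\prod_\alpha\frac{e^{-u_\alpha\zeta_\alpha/(1-\zeta_\alpha)}}{1-\zeta_\alpha}\,e^{-u_\alpha}du_\alpha=\frac1{\det(1+zZK)} .$$

Comparing Taylor coefficients, we recover the classical expansion [19]

$$\Phi_k=\sum_{|\mathbf m|=k}a_{\mathbf m}\prod_\alpha L_{m_\alpha}(u_\alpha),\qquad\text{where}\qquad\frac1{\det(1+ZK)}=\sum_{\mathbf m}a_{\mathbf m}\prod_\alpha\zeta_\alpha^{m_\alpha}. \tag{5.3}$$

We claim that every hermitian $K'$ with $\|K'\|\le\kappa'$ obeys

$$\mathbb E_u\sum_k\Phi_k(K')^2\le e^{C\eta(K')}, \tag{5.4}$$

with $\bar\eta_{\kappa'}$ in place of $\eta$ in case (c).

For gaussian states, the left side is $\sum|a_{\mathbf m}|^2=\mathbb E|\det(1+ZK')|^{-2}$ with uniform phases. Case (c) follows from eq. (4.10). Case (b) follows from eq. (4.6), since $2r^2<1$ when $\kappa'<\sqrt2-1$.

In case (a), we represent the numbers $L_m(1)$ as moments. Let

$$v(\theta)=1+2\sum_{m\ge1}2^{-m}L_m(1)\cos m\theta .$$

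The values of $L_m(1)$ for $m=1,\dots,4$ are $0,-\frac12,-\frac23,-\frac58$, and $|L_m(1)|\le e^{1/2}$ for all $m$ [20]. Hence $|v-1|<5/7$, and $v$ is a density for $d\theta/2\pi$ with $\ell=6$. It has $\mathbb E(2\zeta)^m=L_m(1)$, so $\mathbb E\zeta=0$. By eq. (5.3),

$$\Phi(zK')=\mathbb E\det(1+2zZK')^{-1}\qquad(|z|\le1).$$

Eq. (4.6) applies with $q=1$ and $r\le2/5$. Averaging $|\Phi(zK')|^2$ over $|z|=1$ gives eq. (5.4).

In case (d), the moments obey $\mathbb Eu^i\le2\beta^ii!$ for some $\beta$. Since $|L_j(u)|\le\sum_i\binom jiu^i/i!$, we have $\mathbb E|L_jL_l|\le2(1+2\beta)^{j+l}$. For a large enough constant $s$, the function

$$1+2\sum_{j,l\ge0,\ j+l>0}s^{-j-l}\,\mathbb E[L_jL_l]\cos(j\theta+l\theta')$$

lies between $\frac12$ and $\frac32$. It is then the joint density of two phases, each with mean zero and $\ell=3$. Let $F_k(Z)$ be the part of $\det(1+sZK')^{-1}$ of degree $k$. By eq. (5.3),

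$$\mathbb E_u\Phi_k^2=\mathbb E\,F_k(Z)F_k(Z')\le\mathbb E|F_k(Z)|^2 .$$

The sum of the right side over $k$ is the average of $\mathbb E|\det(1+szZK')|^{-2}$ over $|z|=1$. Eq. (4.6) gives eq. (5.4), with $\kappa_0=1/(4s)$.

The Markov and Cauchy–Schwarz inequalities turn eq. (5.4) into

$$\sup_{|z|\le\varrho^2}|\Phi(zK)|\le e^{Cn\gamma}\quad\text{typically}, \tag{5.5}$$

$$\mathbb E_u\Phi(K')\le Ce^{C\eta(K')}\quad\text{for }\|K'\|\le\varrho^2\kappa . \tag{5.6}$$

For gaussian states the left side of eq. (5.6) is exactly one, so it also holds in case (c).

Next we show that quadratic forms concentrate under the weight $\Lambda_{zK}$. Fix $1\le z\le\varrho$ and a hermitian $Q$ with $\|Q\|\le1$. Put $G=1+zK$, and for small real $\mu$ let $1+K_\mu=(G^{-1}-\mu Q)^{-1}$. Then

$$\Lambda_{zK}\,e^{\mu w^\dagger Qw}=\frac{\Lambda_{K_\mu}}{\det(1-\mu GQ)}\le\Lambda_{K_\mu}\,e^{\mu{\rm Tr}\,GQ+Cn\mu^2}.$$

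We have $\|K_\mu-zK\|\le C|\mu|$, and so $\eta(K_\mu)\le Cn(\gamma+\mu^2)$. (In case (c), use $\eta\le2\bar\eta_\kappa$.) Choose $\mu=\pm c\delta$, and apply eq. (5.6) and Markov's inequality. For each $0<\delta\le1$, typically

$$\mathbb E_\theta\big[\Lambda_{zK}\,;\ |w^\dagger Qw-{\rm Tr}\,GQ|\ge n\delta\big]\le e^{Cn\gamma-cn\delta^2}, \tag{5.7}$$

where the semicolon restricts the average to the stated event.

We now need a lower bound on $\Phi$, which comes from analyticity. The function $F(z)=\Phi(zK)$ has $F(0)=1$. By eq. (5.5), $|F|\le e^M$ for $|z|\le\varrho^2$, where $M=Cn\gamma\ge1$. By Jensen's formula, it has at most $m=\lceil2M/\log\varrho\rceil$ zeros in the disc of radius $\varrho_1=\varrho^{3/2}$.

Divide $F$ by the Blaschke factors of these zeros for that disc. The quotient $g$ has no zeros there, with $|g|\le e^M$ and $|g(0)|\ge1$. Harnack's inequality for $M-\log|g|$ gives $|g|\ge e^{-CM}$ for $|z|\le\varrho$. The factor belonging to a zero $z_j$ has modulus at least $|z-z_j|/(2\varrho_1)$. Hence

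$$|F(z)|\ge e^{-CM}(2\varrho_1)^{-m}|\pi(z)|\qquad(|z|\le\varrho),$$

where $\pi$ is monic of degree $m$. (If there are fewer than $m$ zeros, include extra factors of $z$.)

The $m$th finite difference of $\pi$ with step $\epsilon/m$ is $m!(\epsilon/m)^m\ge(\epsilon/e)^m$. Take any interval of length $\epsilon$ in $[1,\varrho]$, and divide it by $m+1$ equally spaced points. At one of them $|\pi|\ge(\epsilon/2e)^m$, and there

$$\Phi(zK)\ge e^{-Cn\epsilon^2}. \tag{5.8}$$

We use the interval $[1+h,1+h+\epsilon]$, where $h=C_1n\epsilon/{\rm Tr}K^2$ and $C_1\ge1$ will be fixed below. Note that $h\ge\epsilon$ and $I\le C\,{\rm Tr}K^2$. If $I/(n\epsilon)$ exceeds a large enough constant, then $\epsilon$ is small and the interval lies in $[1,\varrho]$.

Let $J_z=zK(1+zK)^{-1}$. Apply eq. (5.7) with $Q$ proportional to $J_1$ and to $J_z$, and with $\delta$ a large multiple of $\epsilon$. There are only $O(n\gamma)$ grid points, so typically these bounds hold at all of them. At the point where eq. (5.8) holds, remove the two exceptional events. What remains is a set $\Omega$ of phases with

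$$\mathbb E_\theta[\Lambda_{zK};\Omega]\ge\tfrac12e^{-Cn\epsilon^2}. \tag{5.9}$$

On $\Omega$ we have

$$\begin{aligned}
\log\Lambda_K&\ge I+(z-1)\,{\rm Tr}\,KJ_1-C_2n\epsilon,\\
\log\Lambda_{zK}&\le{\rm Tr}\,[zK-\log(1+zK)]+C_2n\epsilon,
\end{aligned} \tag{5.10}$$

where $C_2$ does not depend on $C_1$.

Since ${\rm Tr}\,KJ_1\ge\frac12{\rm Tr}K^2$, the choice $C_1=2(C_0+C_2)+1$ makes $\log\Lambda_K\ge I'$. Thus $A_0\ge x$ throughout $\Omega$. The trace in the second line of eq. (5.10) is at most $I+Ch\,{\rm Tr}K^2\le I+Cn\epsilon$. Eq. (5.9) then gives $P(A_0\ge x)\ge P(\Omega)\ge e^{-I-Cn\epsilon}$.

In the other direction, the indicator of $A_0\ge x$ is at most $e^{-I'}\Lambda_K$. Eq. (5.5) gives the matching upper bound.

Finally, for any observable $B$ we use eq. (5.7) with $z=1$ and

$$Q=\frac{\omega^{1/2}\,[B(t)-{\rm Tr}\,\rho B(t)]\,\omega^{1/2}}{2p_{\max}\|B\|},$$

for which ${\rm Tr}\,GQ=0$. Multiplying by $e^{-I'}$ bounds the joint probability that $A_0\ge x$ and that $B_t$ deviates from ${\rm Tr}\,\rho B(t)$. Dividing by the lower bound on $P(A_0\ge x)$ completes the proof of the following statement.

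**Main result.** *Assume the hypotheses of Section II, in any of the cases (a)–(d), and suppose that $I\ge Cn\epsilon$. Then*

$$\big|\log P(A_0\ge x)+I\big|\le Cn\epsilon . \tag{5.11}$$

*For each observable $B$, each positive or negative time $t$, and each $0<\delta\le1$,*

$$P\Big(\,|B_t-{\rm Tr}\,\rho B(t)|\ge\delta\,np_{\max}\|B\|\ \Big|\ A_0\ge x\Big)\le e^{-n(c\delta^2-C\epsilon)} . \tag{5.12}$$

*For a definite state there are no exceptions. For a random state, each inequality fails for a set of $u$ of probability at most $Ce^{-cn\gamma}$.*

Taking $B=A$ and $t=0$ shows that the condition $A_0\ge x$ holds $A_0$ close to $x$.

The joint distribution at a fixed number of times follows too. Suppose that $\rho^{-1}=D-\sum_j\lambda_j[A(t_j)-x_j]$ with ${\rm Tr}\,\rho A(t_j)=x_j$, and that the hypotheses hold for the observable $\sum_j\lambda_jA(t_j)$. For $\delta'=C\sqrt\epsilon\,np_{\max}\|A\|$, typically

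$$\log P\big(|A_{t_j}-x_j|\le\delta'\text{ for all }j\big)=-I+O\Big(n\epsilon+\delta'\sum_j|\lambda_j|\Big). \tag{5.13}$$

The lower bound comes from eqs. (5.11) and (5.12), and the upper bound from eqs. (5.2) and (5.5).

## VI. Nonlinear Response

For a definite state, the first choice of $D$ in Section II gives $K=\lambda\tilde A+O(\lambda^2)$. To leading order,

$$I\simeq\frac{(x-\overline A)^2}{2\,{\rm Tr}\tilde A^2},\qquad {\rm Tr}\,\rho A(t)-\overline A\simeq C(t)\,(x-\overline A). \tag{6.1}$$

The gaussian distribution and linear regression of [2] are thus the first terms of our result.

To see the next terms, take $\omega=1/n$, ${\rm tr}A=0$ and $a^2={\rm tr}A^2$. With eq. (2.5), the rate and the regression law become

$$I=n\,{\rm tr}\log[1-y(A-x)],\qquad A_t={\rm tr}\,\big\{A(t)\,[1-y(A-x)]^{-1}\big\}. \tag{6.2}$$

Hence $A_t=y\,{\rm tr}A(t)A+y^2\,{\rm tr}A(t)A^2+O(y^3)$. We eliminate $y$ by setting $t=0$. With $C(t)={\rm tr}A(t)A/a^2$, the result is

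$$A_t=C(t)\,x+\frac{x^2}{a^4}\big[{\rm tr}A(t)A^2-C(t)\,{\rm tr}A^3\big]+O(x^3). \tag{6.3}$$

Compare this with a deviation produced by a force. At infinite temperature, with the ratio $h$ of force to temperature fixed, the initial density matrix is proportional to $e^{hA}$. Then $A_t=h\,{\rm tr}A(t)A+\frac12h^2\,{\rm tr}A(t)A^2+O(h^3)$, and so

$$A_t^{\rm forced}=C(t)\,x+\frac{x^2}{2a^4}\big[{\rm tr}A(t)A^2-C(t)\,{\rm tr}A^3\big]+O(x^3). \tag{6.4}$$

The linear terms agree. The quadratic term of a spontaneous fluctuation is exactly twice that of a forced one. Onsager's postulate for expectation values therefore fails at second order whenever the bracket is nonzero.

For a local observable in a translation invariant chain, eq. (2.9) gives $\epsilon=O(\sqrt{\log N/N})$. Eqs. (6.2) and (6.3) then hold as $N\to\infty$, in the ranges (a), (b) and (d), with no unproved assumption about eigenstates.

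Nonresonance can also be relaxed for these chains. Suppose that the integer relations among the energies have rank $o(n)$. The orbit then fills a subtorus on which all but $o(n)$ of the phases are independent and uniform. Resampling the others changes the state by $o(1)$ in norm (with probability tending to one, if the state is random). We apply eqs. (5.11) and (5.12) at $x\pm h$, and let $h\to0$ after $N\to\infty$. Since $I/n$ and $n\rho$ are continuous in $x$ uniformly in $N$, eq. (6.2) follows again.

Next let $A$ be a spin one-half component, so that $A^2=1$ and ${\rm tr}A=0$. Eq. (2.5) gives $y=x/(1-x^2)$ and $K=xA$. Suppose that $\sum|A_{\alpha\alpha}|^2=o(n)$, and that for each fixed $m$,

$$\sup_{t_1,\dots,t_m}\ \sum_{\alpha\ne\beta}\big|[A(t_1)\cdots A(t_m)]_{\alpha\beta}\big|^4=o(n). \tag{6.5}$$

These sums never exceed $n$, so $\bar\eta_\kappa(xA)=o(n)$ whenever $x<\kappa<1$. Case (c) applies to a Haar state. With probability tending to one, for each fixed $0<x<1$,

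$$P(A_0\ge x)=(1-x^2)^{n/2+o(n)},\qquad A_t=C(t)\,x+o(1), \tag{6.6}$$

where the second relation is conditional on $A_0\ge x$. For a spin, linear regression holds over the whole range, although the distribution is far from gaussian. A similar linearity for specially prepared states was noted by Richter and Steinigeweg [21].

Finally, we show that the bound $\kappa<1$ in case (c) cannot be raised. Let $A$ be a Haar distributed projector of rank $\sigma n$, with $\sigma<\frac12$. For $\sigma<x<1$, eq. (2.5) gives

$$n\rho=\frac x\sigma A+\frac{1-x}{1-\sigma}(1-A),\qquad\|K\|=\frac{x-\sigma}\sigma<\frac{1-\sigma}\sigma .$$

The last bound approaches one as $\sigma\to\frac12$. The matrix element hypothesis holds by Section II, and $I/n$ is finite.

For a Haar state, the $|\phi_\alpha|$ are independent with densities at most $\sqrt n$. The vector of moduli therefore lies in a given ball of radius $3s$ with probability at most $(Cs)^n$. Suppose that $|\phi|\le2$ and that $A_t\ge1-s^2$ at some time. At that time $\phi$ is within $2s$ of the ball of radius two in the range of $A$. That ball has an $s$-net of $(C/s)^{2\sigma n}$ points, and the moduli of $\phi$ must be within $3s$ of the moduli of one of them.

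This has probability at most $C^ns^{(1-2\sigma)n}$, which tends to zero for small fixed $s$. So most orbits never reach $x=1-s^2$, and eq. (5.11) fails. The same critical fraction $\frac12$ appears in phase retrieval with Haar matrices [22].

## VII. Discussion

Eq. (5.12) extends eq. (3.1) to the nonlinear regime. Schematically, the conditional probability of a value $B_t$ obeys

$$P(B_t\,|\,A_0\simeq x)\lesssim\exp\{-c\,n\,[B_t-{\rm Tr}\,\rho B(t)]^2/\|B\|^2\},\qquad\rho=[D-\lambda(A-x)]^{-1}. \tag{7.1}$$

The size of a large fluctuation thus fixes its history in both directions of time, as Srednicki expected. It also fixes the history of any other given observable. In general the law is nonlinear, and it differs from the relaxation of a forced thermal state. Eq. (5.11) gives the exact leading exponent for the frequency of these events, where eq. (3.2) gave only an upper bound.

The result has three limitations. First, with $\epsilon\sim e^{-S/2}$, eq. (5.12) locates $B_t$ to within about $e^{-S/4}$. It does not resolve the gaussian profile of width $e^{-S/2}$ in eq. (3.1).

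Second, the restriction on $\|K\|$ suits bounded local observables and states whose weights are comparable. It covers a smaller range for extensive observables, whose norm is much larger than their thermal fluctuation, and for states with very unequal weights.

Third, only the threshold in case (c) is shown to be sharp. The constants $1/7$ and $\sqrt2-1$ come from the method. We do not know whether eq. (4.10) remains true with $\eta$ in place of $\bar\eta_\kappa$. If it does, then eq. (6.6) holds for all $0<x<1$ in every nonresonant translation invariant chain, where we have proved it for $x<\sqrt2-1$.
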